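# Optimal logarithmic terms and best constants in Rellich-Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbatis and Tertikas showed that for $n\ge5$ the sharp Rellich inequality admits a Sobolev term with the Euclidean constant, once a logarithmic correction is added. We find the optimal power and the optimal coefficient of this correction, and the best Sobolev constant for every value of the coefficient. For the Rellich inequality with $|\nabla u|$ we show that in dimension four a logarithmic weight is necessary, contrary to what has been stated, and we find the optimal power and the best constant. In dimension three we find the best constant under a condition on the scale of the logarithm.

## Introduction

For $u\in C_c^\infty(\mathbb R^n)$, $n\ge5$, the energy of the bilaplacian satisfies the Rellich and Sobolev inequalities
$$\int(\Delta u)^2dx\ge\frac{n^2(n-4)^2}{16}\int\frac{u^2}{|x|^4}dx,\qquad \int(\Delta u)^2dx\ge S_{2,n}\Big(\int|u|^{\frac{2n}{n-4}}dx\Big)^{\frac{n-4}{n}}.\tag{1}$$
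The best Sobolev constant is $S_{2,n}=\frac1{16}n(n-4)(n^2-4)|\mathrm S^n|^{4/n}$, attained by $(1+|x|^2)^{(4-n)/2}$ [L]. We write $S_{1,n}$ for the best constant in the first order Sobolev inequality. One also has
$$\int(\Delta u)^2dx\ge c_n\int\frac{|\nabla u|^2}{|x|^2}dx,\tag{2}$$
with best constants $c_n=n^2/4$ for $n\ge5$ [TZ], and $c_3=25/36$, $c_4=3$ [Be2]. See [DDD] for recent work on quadratic remainders in (2).

Throughout, $\Omega$ is a bounded domain containing the origin, $D\ge\sup_\Omega|x|$, and
$$X=\Big(1-\log\frac{|x|}D\Big)^{-1},\qquad a=\frac{n^2-4n+8}{2},\qquad b=\frac{n(n-4)}2 .$$
Thus the Rellich constant is $b^2/4$.

For $n\ge5$, Tertikas and Zographopoulos [TZ] added to both Rellich inequalities a Sobolev term weighted by a power of $X$. Barbatis and Tertikas [BT, Theorem 1] treated (2) for $n=3,4$. They state a Sobolev improvement with an unspecified constant, with weight $X^4$ if $n=3$ and with no weight if $n=4$. Our first theorem corrects the latter statement and identifies the constants.

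**Theorem 1.** *For all $u\in C_c^\infty(\Omega)$ the following hold.*

(i) *If $n=3$ and $D\ge e^4\sup_\Omega|x|$, then*
$$\int_\Omega(\Delta u)^2dx-\frac{25}{36}\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx\ge\frac{209}{108}\Big(\frac{2240}{1181}\Big)^{\frac13}S_{1,3}\Big(\int_\Omega|\nabla u|^6X^4dx\Big)^{\frac13}.$$

(ii) *If $n=4$ and $D\ge\sup_\Omega|x|$, then*
$$\int_\Omega(\Delta u)^2dx-3\int_\Omega\frac{|\nabla u|^2}{|x|^2}dx\ge\frac{7}{4\sqrt5}\,S_{1,4}\Big(\int_\Omega|\nabla u|^4X^3dx\Big)^{\frac12}.$$

*Both constants are sharp. With a smaller power of $X$, neither inequality holds with any positive constant.*

In particular, [BT, Theorem 1(ii)] is false as stated. For $u=f(r)\omega_1$ the integral $\int|\nabla u|^4dx$ contains $\int f^4r^{-1}dr$, whereas the proof of [BT, Lemma 3] estimates $\int f^4r\,dr$. We do not determine the best constant in (i) for smaller $D$.

We turn to (1). For $n\geq 5$ and $D=\sup_\Omega|x|$ consider the inequality
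$$\int_\Omega(\Delta u)^2dx-\frac{b^2}{4}\int_\Omega\frac{u^2}{|x|^4}dx+\int_\Omega U\frac{u^2}{|x|^4}dx\ge S\Big(\int_\Omega X^{\frac{2(n-2)}{n-4}}|u|^{\frac{2n}{n-4}}dx\Big)^{\frac{n-4}n}.\tag{3}$$
By [BT, Theorem 2], it holds with $S=S_{2,n}$ when $U=\frac{b^2}4X^{2(n-2)/(n-1)}$. For the analogous Hardy problem, the best constant without correction is known [AFT], and a multiple of $X^2$ restores the Euclidean constant (see the introduction of [BT]). This suggests asking whether $X^2$ suffices in (3), and with which coefficient.

Define $\ell_n>0$ and $\lambda_n$ by
$$\ell_n^{\frac{2(n-2)}n}=\frac{(n-4)^2(n^2-4)}{16a}\bigg(\frac{4\,\Gamma(\frac n2)\Gamma(\frac{n+2}4)}{(n-4)\Gamma(\frac{n+1}2)\Gamma(\frac n4)}\bigg)^{\frac4n},\qquad\lambda_n=a\Big(\ell_n^2-\frac14\Big).\tag{4}$$
For example, $\lambda_5\approx0.07$, $\lambda_6\approx7.22$ and $\lambda_7\approx25.7$. Our main result is the following.

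**Theorem 2.** *Let $n\ge5$, $D=\sup_\Omega|x|$ and $\lambda>-a/4$.*

(i) *For $U=\lambda X^2$, the best constant for which (3) holds on $C_c^\infty(\Omega)$ is*
$$S(\lambda)=S_{2,n}\,\min\Big\{1,\frac{a+4\lambda}{a+4\lambda_n}\Big\}^{\frac{n-2}n}.$$
*In particular, (3) holds with $S=S_{2,n}$ if and only if $\lambda\ge\lambda_n$.*

(ii) *If $U=o(X^2)$ as $x\to0$, then (3) fails for $S=S_{2,n}$.*

(iii) *Inequality (3) still holds with $S=S(\lambda)$ for $U=\lambda X^2-\frac b4(|x|/D)^{n-2}$. For $\lambda=\lambda_n$ this function is at most $\frac{b^2}4X^{2(n-2)/(n-1)}$ throughout $\Omega$.*

By (iii), Theorem 2 contains [BT, Theorem 2].

At $\lambda=\lambda_n$ there are two different kinds of minimizing sequences. One concentrates near $|x|=D$. The other is radial and moves to the origin. The proof splits the energy so that nothing is lost on either. One of the two parts is estimated by combining a one-dimensional inequality with a sharp inequality on the sphere, an idea used for second order problems in [DEL]. The separation of low spherical harmonics in Theorem 1 follows [TZ, BT].

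Sections 1 and 2 are devoted to Theorems 1 and 2 respectively.

## 1. Best Rellich-Sobolev constants I

We begin with material used in both sections. By scaling we take $D=1$. Put $\nu=(n-2)/2$, so that $a=2\nu^2+2$ and $b=2\nu^2-2$. For $x=r\omega$ write
$$u(x)=r^{\frac{4-n}2}v(t,\omega),\qquad t=1-\log r=1/X,\qquad v=\sum_{k,j}f_{kj}(t)\phi_{kj}(\omega).$$
Here the $\phi_{kj}$ are spherical harmonics with eigenvalues $\mu_k=k(k+n-2)$, orthonormal for the *probability* measure $d\omega$ on $\mathrm S^{n-1}$. Norms are taken with respect to $dt$ or $dt\,d\omega$.

For $u\in C_c^\infty(\mathbb R^n\setminus\{0\})$ we have the standard identities (see [CM], [DDD, Lemma 2.1])
$$\int(\Delta u)^2dx=|\mathrm S^{n-1}|\sum_{k,j}P_k[f_{kj}],\qquad P_k[f]=\int\Big(f''^2+(a+2\mu_k)f'^2+\big(\mu_k+\tfrac b2\big)^2f^2\Big)dt,$$
$$\int\frac{|\nabla u|^2}{|x|^2}dx=|\mathrm S^{n-1}|\sum_{k,j}\int\Big(f_{kj}'^2+\big(\mu_k+\tfrac{(n-4)^2}4\big)f_{kj}^2\Big)dt,\qquad\int\frac{u^2}{|x|^4}dx=|\mathrm S^{n-1}|\,\|v\|_2^2 .$$

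For $q>2$ and $\ell>0$, the inequality of Sz.-Nagy [N] states that
$$\int_{\mathbb R}(y'^2+\ell^2y^2)dt\ge N_q\ell^{1+\frac2q}\|y\|_q^2,\qquad N_q=\frac q2\Big(\frac2{q-2}\int_{\mathbb R}\operatorname{sech}^{\frac{2q}{q-2}}t\,dt\Big)^{1-\frac2q}.\tag{5}$$
Equality holds for $y=\operatorname{sech}^j(\ell t/j)$, where $j=2/(q-2)$. Setting $f(t)=t^{1/2}y(\log t)$ gives the sharp inequality
$$\int_0^\infty\Big(f'^2+\frac{\ell^2-\frac14}{t^2}f^2\Big)dt\ge N_q\ell^{1+\frac2q}\big\|t^{-1-\frac2q}f^2\big\|_{q/2},\qquad f\in C_c^\infty(0,\infty).\tag{6}$$
The case $\ell=1/2$ is Bliss' inequality [Bl].

**Lemma 1.** *Let $\alpha>0$ and $V$ be continuous on an open interval. Let $z_-<z_+$ be $C^1$ functions with $z_\pm'+z_\pm^2/\alpha\le V$. Then for $q>2$ and every smooth $f$ with compact support in the interval,*
$$\int(\alpha f'^2+Vf^2)dt\ge N_q\bigg(\int\frac1\alpha\Big(\frac{z_+-z_-}2\Big)^{1+\frac q2}|f|^qdt\bigg)^{\frac2q}.$$

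*Proof.* Choose a compact subinterval $[t_0,t_1]$ whose interior contains the support of $f$. Solve $Z'+Z^2/\alpha=V$ forwards from $Z_+(t_0)=z_+(t_0)$ and backwards from $Z_-(t_1)=z_-(t_1)$. By comparison, $Z_+\ge z_+$ and $Z_-\le z_-$. Since also $Z_\pm'\le V$, both solutions exist on all of $[t_0,t_1]$.

Let $\varphi_\pm=\exp\int Z_\pm/\alpha$, so that $(\alpha\varphi_\pm')'=V\varphi_\pm$. The Wronskian $\varphi_+\varphi_-(Z_+-Z_-)$ is constant, and we normalize it to be $1$. Put $s=\varphi_+/\varphi_-$ and $f=\varphi_-g(s)$. Then $ds=dt/(\alpha\varphi_-^2)$, and
$$\int(\alpha f'^2+Vf^2)dt=\int g_s^2\,ds,\qquad\int\frac{|g|^q}{(2s)^{1+q/2}}ds=\int\frac1\alpha\Big(\frac{Z_+-Z_-}2\Big)^{1+\frac q2}|f|^qdt.$$
Bliss' inequality completes the proof. ∎

For the rest of this section $n=3$ or $4$, $q=2n/(n-2)$ and $\gamma=1+2/q$. We set
$$W[v]=\big(v_t-\tfrac{4-n}2v,\ \nabla_\omega v\big),$$
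so that $|\nabla u|^2=r^{2-n}|W[v]|^2$. The left-hand side in Theorem 1 equals $|\mathrm S^{n-1}|J[v]$, where
$$J[v]=\sum_{k,j}\int\Big(f_{kj}''^2+\big(2\mu_k+\tfrac{65}{36}\big)f_{kj}'^2+(\mu_k-2)\big(\mu_k-\tfrac7{36}\big)f_{kj}^2\Big)dt\qquad(n=3),$$
$$J[v]=\sum_{k,j}\int\Big(f_{kj}''^2+(2\mu_k+1)f_{kj}'^2+\mu_k(\mu_k-3)f_{kj}^2\Big)dt\qquad(n=4).$$
We shall use the following constants.

| $n$ | $h$ | $\Psi$ | $\sigma$ | $\eta$ | $T$ |
|---|---|---|---|---|---|
| 3 | $209/36$ | $(1181/2240)^{1/3}$ | $7/10$ | $24/7$ | $5$ |
| 4 | $7$ | $(5/8)^{1/2}$ | $4/5$ | $1$ | $1$ |

The terms of $J$ with $k=1$ are $\int(f''^2+hf'^2)dt$. The number $\Psi$ is the $L^{q/2}(d\omega)$ norm of $1-\frac34\omega_1^2$ if $n=3$, and of $1-\omega_1^2$ if $n=4$. Set
$$B=2^{-\gamma}N_q,\qquad \kappa=\frac{hB}{n\Psi},\qquad s_1=S_{1,n}|\mathrm S^{n-1}|^{-2/n}=N_q\nu^\gamma .$$
The last equality follows from (5), because the Sobolev inequality has a radial extremal. The ratio $\kappa/s_1$ is the coefficient of $S_{1,n}$ in Theorem 1, namely $2.395\ldots$ or $0.782\ldots$. Hence
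$$\kappa\le\eta\sigma s_1.\tag{7}$$

**Lemma 2.** *If $v$ has no component of degree one, then $J[v]\ge\sigma s_1\big\||W[v]|^2\big\|_{q/2}$.*

*Proof.* Write the first order Sobolev inequality on the cylinder and dilate in $t$. For $\alpha,\beta>0$ this gives
$$\iint\big(\alpha g_t^2+\beta|\nabla_\omega g|^2+\beta\nu^2g^2\big)dt\,d\omega\ge\alpha^{\frac1n}\beta^{1-\frac1n}s_1\|g\|_q^2 .$$
We apply it first to $g=v_t-\frac{4-n}2v$ with $\alpha=\beta=\sigma$. We then apply it to $g=|\nabla_\omega v|$, with $\alpha=\beta=\sigma$ if $n=3$ and with $(\alpha,\beta)=(\frac65,\frac57)$ if $n=4$. Note that $\frac65(\frac57)^3>(\frac45)^4$. In the second application we use Kato's inequality and Bochner's identity $\int|\nabla^2_\omega\phi_{kj}|^2d\omega=\mu_k(\mu_k-n+2)$.

Adding, we bound $\sigma s_1\||W[v]|^2\|_{q/2}$ by a quadratic form. Its Fourier symbol on the mode $\mu=\mu_k$ is
$$\tfrac7{10}\big(\xi^4+(2\mu+\tfrac12)\xi^2+(\mu-\tfrac14)^2\big)\quad(n=3),\qquad\tfrac45\xi^4+(2\mu+\tfrac45)\xi^2+\tfrac57\mu(\mu-1)\quad(n=4).$$
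For $\mu=0$ and for $\mu\ge\mu_2=2n$, each coefficient is at most the corresponding coefficient of $J$. ∎

**Lemma 3.** *Let $v=F(t)\cdot\omega$ with $F\in C_c^\infty((T,\infty);\mathbb R^n)$, and let $w=(t^\gamma-\eta)^{-1}$. Then $J[v]\ge\kappa\big\|w|W[v]|^2\big\|_{q/2}$.*

*Proof.* We first show that
$$\big\|w|W[v]|^2\big\|_{q/2}\le\Psi\Big(\big\|w|F|^2\big\|_{q/2}+\delta\big\|w|F'|^2\big\|_{q/2}\Big),\tag{8}$$
where $\delta=5(320/1181)^{1/3}$ if $n=3$ and $\delta=5^{-1/2}$ if $n=4$. Write $W[v]=Y+Z$ with $Z=(F'\cdot\omega,0)$. Then $\|w|Y|^2\|_{q/2}=\Psi\|w|F|^2\|_{q/2}$.

If $n=4$, then $Y\cdot Z=0$. So (8) follows from the triangle inequality and $\int\omega_1^4d\omega=1/8$.

If $n=3$, let $\|\cdot\|$ be the norm of $L^6(w^3dt\,d\omega)$. By Hölder's inequality, the second derivative of $s\mapsto\|Y+sZ\|^2$ is at most $10\|Z\|^2$. Its first derivative at $s=0$ is a positive multiple of
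$$-\iint w^3\big(|F|^2-\tfrac34(F\cdot\omega)^2\big)^2(F\cdot\omega)(F'\cdot\omega)\,d\omega\,dt=-c\int w^3|F|^4F\cdot F'dt=\frac c6\int(w^3)'|F|^6dt\le0,$$
where $c>0$. Hence $\|Y+Z\|^2\le\|Y\|^2+5\|Z\|^2$. Since $\int\omega_1^6d\omega=1/7$, this is (8).

Now $J[v]=\frac1n\int(|F''|^2+h|F'|^2)dt$. Let $H=45$ if $n=3$ and $H=2$ if $n=4$. By (8) and the triangle inequality over the components of $F$, it suffices to prove that for scalar $f,g\in C_c^\infty(T,\infty)$,
$$\int\Big(g'^2+\frac H{t^2}g^2\Big)dt\ge hB\delta\|wg^2\|_{q/2},\qquad\int\Big(h-\frac H{t^2}\Big)f'^2dt\ge hB\|wf^2\|_{q/2}.\tag{9}$$
Indeed, we may then take $g=f'$ and add.

*The first inequality in (9).* For $n=3$ we have $h\delta<19$ and $w\le1.67\,t^{-\gamma}$. Inequality (6) with $4\ell^2=181$ bounds the left-hand side below by $181^{2/3}B\|t^{-\gamma}g^2\|_3$. This suffices, since $181^{2/3}>31.9>19\cdot1.67$.

For $n=4$ apply Lemma 1, with $z_+$ and $z_-$ the logarithmic derivatives of $t^2-t^{-1}$ and $t^{-1}$. Then $z_+-z_-=3/(t-t^{-2})$, and we need $27(t-t^{-2})^{-3}\ge\frac{49}5w^2$. With $y=t^{-3/2}$ this reads $(1-y)(1+y)^3\le135/49$. It holds because the left-hand side is at most $27/16$.

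*The second inequality in (9).* Let $y=T/t$. In both dimensions $H/(ht^2)\le y^2/3$. Define $s(t)$ by $s(T)=0$ and $s'=(1-H/(ht^2))^{-1}$. Then $1\le s'\le1+y^2/2$, so Bliss' inequality in the variable $s$ gives
$$\int\Big(h-\frac H{t^2}\Big)f'^2dt=h\int f_s^2\,ds\ge hB\|s^{-\gamma}f^2\|_{L^{q/2}(dt)}.$$
Integrating the upper bound on $s'$ gives $(s/t)^\gamma\le s/t\le1-\frac12(y+y^2)$. For $n=4$ this is at most $1-y^{3/2}$. For $n=3$ it is at most $1-\frac12y^{4/3}$, and $\frac125^{4/3}>\eta$. In both cases $s^\gamma\le t^\gamma-\eta$, as required. ∎

***Proof of Theorem 1.*** If $n=4$, we may assume by density in $H^2$ that $u$ vanishes near the origin. If $n=3$, we may assume that $u$ is constant near the origin, and we subtract this constant. Then $v$ decays exponentially as $t\to-\infty$, so the identities above and Lemma 2 remain valid. In both cases $W[v]$ and the degree one component $v_1$ of $v$ have compact support in $\{t>T\}$.

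By the Cauchy-Schwarz inequality,
$$t^{-\gamma}|W[v]|^2\le\frac{|W[v_1]|^2}{t^\gamma-\eta}+\frac{|W[v-v_1]|^2}{\eta}.$$
Lemmas 2 and 3 together with (7) now give
$$\kappa\big\|t^{-\gamma}|W[v]|^2\big\|_{q/2}\le J[v_1]+J[v-v_1]=J[v].$$
This proves (i) and (ii).

For sharpness take $v=f(t/L)\omega_1$ with $0\ne f\in C_c^\infty(0,\infty)$. For large $L$ the corresponding $u$ belongs to $C_c^\infty(\Omega)$. As $L\to\infty$,
$$L\,J[v]\to\frac hn\int f'^2dt,\qquad L\big\|t^{-\gamma}|W[v]|^2\big\|_{q/2}\to\Psi\|t^{-\gamma}f^2\|_{q/2}.$$
Since Bliss' inequality is sharp, $\kappa$ cannot be increased. If the power of $X$ is lowered by $\epsilon>0$, the second expression grows like $L^{2\epsilon/q}$, so no positive constant is possible. ∎

## 2. Best Rellich-Sobolev constants II

In this section $n\ge5$ and
$$p=\frac{2n}{n-4},\qquad\theta=\frac2n=\frac12-\frac1p,\qquad\gamma=1+\frac2p=2-2\theta,\qquad\kappa_*=S_{2,n}|\mathrm S^{n-1}|^{-4/n}.$$
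The Sobolev inequality in (1) and definition (4) become
$$\sum_{k,j}P_k[f_{kj}]\ge\kappa_*\|v\|_p^2,\qquad\kappa_*=aN_p\ell_n^\gamma.\tag{10}$$
We shall also use Beckner's form [Be1] of Lieb's inequality [L] on $\mathrm S^{n-1}$:
$$\Big\|\sum_{k,j}c_{kj}\phi_{kj}\Big\|_{L^p(d\omega)}^2\le\sum_{k,j}A_kc_{kj}^2,\qquad A_k=\prod_{i=0}^{k-1}\frac{i+(n-1)(1-1/p)}{i+(n-1)/p},\quad A_0=1.\tag{11}$$

**Lemma 4.** *We have $\ell_n+\frac12\le\nu$ and $0<\lambda_n\le\frac{b^2}4+e_n$, where $e_n=\frac{b^2}{2(n-1)(n-2)}$.*

*Proof.* Let $y=\operatorname{sech}^j(\ell t/j)$, $j=(n-4)/4$, be the extremal of (5) for $q=p$. We have $y''=\ell^2y\,\big(1-\frac{j+1}j\operatorname{sech}^2(\ell t/j)\big)$ and $\int\operatorname{sech}^{m+2}=\frac m{m+1}\int\operatorname{sech}^m$. Therefore
$$\|y''\|_2^2=c\,\ell^4\|y\|_2^2,\qquad c=\frac{4(3n+4)}{(n-4)(n^2-4)}.$$
By (10),
$$aN_p\ell_n^\gamma\|y\|_p^2\le P_0[y]=aN_p\ell^\gamma\|y\|_p^2+\big(c\ell^4-a\ell^2+\tfrac{b^2}4\big)\|y\|_2^2 .$$
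So the last bracket is non-negative for all $\ell\le\ell_n$. At $\ell^2=b/4$ it equals $b(cb/16-1)$, which is negative. Hence $\ell_n^2<b/4\le(\nu-\frac12)^2$.

Taking $\ell=\ell_n$ we obtain $\lambda_n\le\frac{b^2}4+\frac{cb^2}{16}-\frac a4$. The stated upper bound therefore follows from
$$\frac{n^2+4n+8}{n^2-4}\le\frac{16}{n(n-4)}+\frac{2n(n-4)}{(n-1)(n-2)}.$$
This is checked directly for $5\le n\le9$. For $n\ge10$ the left-hand side is less than $5/3$, while the last term is at least $5/3$.

Finally, $y=\operatorname{sech}^{(n-4)/2}t$ gives equality in (10). Dropping $\int y''^2$ and using (5), we find $a\ell_n^2>b^2/4$. Thus $\lambda_n>(b^2-a)/4>0$ for $n\ge6$. For $n=5$, formula (4) gives $\ell_5^2=0.2607\ldots>1/4$. ∎

The next lemma concerns the modified Bessel functions. The supremum of $sI_0(s)K_0(s)$ appears, for the same half-line operator, in [EF].

**Lemma 5.** *For all $s>0$ we have $g(s):=sI_0(s)K_0(s)<0.535$.*

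*Proof.* Let $V=1-1/(4s^2)$. The functions $\sqrt sI_0$ and $\sqrt sK_0$ solve $\varphi''=V\varphi$ and have Wronskian $1$. Hence
$$2gg''=g'^2+4Vg^2-1,\qquad g'''=4Vg'+2V'g.\tag{12}$$
The values $I_0(1)=1.26606\ldots$, $I_1(1)=0.56515\ldots$ and $K_0(1)=0.42102\ldots$, together with $g'=I_0K_0+2sI_1K_0-1$, give $g(1)<0.5331$ and $0<g'(1)<0.009$.

Suppose $g$ has a critical point in $(0,1)$, and let $s_0$ be the largest. Then $g'>0$ on $(s_0,1]$, so $g(s_0)<g(1)$. By (12), $g''(s_0)<0$, a contradiction. So $g$ increases on $(0,1]$.

On $[1,1.2]$, as long as $0\le g'\le0.009$, we have $g<0.535$, and (12) gives $g''<-1/20$. Hence $g'$ vanishes at some $s_1<1.2$, and $g<0.535$ on $[1,s_1]$.

By the second equation in (12), $g'$ has no positive local maximum in $(s_1,\infty)$. Since $g'\to0$ at infinity, $g'\le0$ there. ∎

**Lemma 6.** *Let $d_5=1.6$, $d_6=d_7=1.8$, and $d_n=1.99$ for $n\ge8$. For $y\in C_c^\infty(0,\infty)$ and $\Lambda>0$,*
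$$\int_0^\infty\Big(y'^2-\frac{y^2}{4s^2}+\Lambda y^2\Big)ds\ge\Big(\frac{d_n}\theta\Big)^\theta\Big(\frac\Lambda{1-\theta}\Big)^{1-\theta}\|y\|_p^2 .$$

*Proof.* Normalize $\|y\|_2=1$ and let $E=\int(y'^2-y^2/(4s^2))ds>0$. Let $q\ge p$ and $\vartheta=\frac12-\frac1q$. Apply Lemma 1 with the logarithmic derivatives of $\sqrt sI_0$ and $\sqrt sK_0$, whose difference is $1/g$. Lemma 5 and a dilation give
$$E+M\ge N_q\Big(\frac{M}{1.07^2}\Big)^{1-\vartheta}\|y\|_q^2\qquad\text{for all }M>0.$$
Choose $M=(1-\vartheta)E/\vartheta$. Hölder's inequality gives $\|y\|_q^{2/\vartheta}\ge\|y\|_p^{2/\theta}$, so
$$E\ge\vartheta N_q^{1/\vartheta}\Big(\frac{1-\vartheta}{1.07^2}\Big)^{\frac1\vartheta-1}\|y\|_p^{2/\theta}.$$
The constant here is $1.62\ldots$ for $q=10$. It is $\frac{\pi^2}4\,1.07^{-4}=1.88\ldots$ for $q=6$, and $3\cdot1.07^{-6}=1.999\ldots$ for $q=4$. Hence $E\ge d_n\|y\|_p^{2/\theta}$. We conclude by $E+\Lambda\ge(E/\theta)^\theta(\Lambda/(1-\theta))^{1-\theta}$. ∎

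**Lemma 7.** *For every $k\ge1$,*
$$2\mu_k\Big(\frac{d_n}\theta\Big)^\theta\Big(\frac{\mu_k+b}{2(1-\theta)}\Big)^{1-\theta}\ge(1-\theta)\kappa_*(A_k-1).$$

*Proof.* Put $x=k+\nu$ and
$$\sigma_k=\frac{A_{k+1}-A_k}{\mu_{k+1}-\mu_k},\qquad M_k=\mu_k+\mu_{k+1}+b-\tfrac12=2\big(x+\tfrac32\big)\big(x-\tfrac12\big).$$
In particular, $\sigma_0=\frac8{(n-1)(n-4)}$ and $M_0=\frac12(n+1)(n-3)$. From (11),
$$\frac{\sigma_k}{\sigma_{k-1}}=\frac{(x+\frac12+\zeta)(x-\frac12)}{(x-\frac12-\zeta)(x+\frac12)},\qquad\zeta=1-\theta.$$
As a function of $\zeta\in[0,1]$, the logarithm of the right-hand side is convex. It vanishes at $\zeta=0$ and equals $\log(M_k/M_{k-1})$ at $\zeta=1$. It follows that $\sigma_k\le\sigma_0(M_k/M_0)^{1-\theta}$.

Since $\sum_{i<k}(\mu_{i+1}-\mu_i)M_i=\mu_k(\mu_k+b-\frac12)$, Jensen's inequality gives
$$A_k-1=\sum_{i<k}(\mu_{i+1}-\mu_i)\sigma_i\le\sigma_0\,\mu_k\Big(\frac{\mu_k+b}{M_0}\Big)^{1-\theta}.$$
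Moreover, $\Gamma(z+1)/\Gamma(z+\frac12)\ge\sqrt{z+1/4}$ for $z\geq0$ [W]. Taking $z=(n-1)/2$, we get
$$\kappa_*\le\frac{n(n-4)(n^2-4)}{16}\Big(\frac{2\pi}{n-\frac12}\Big)^\theta .$$
After substituting these two bounds, it remains to check that
$$\frac{d_n}\pi\cdot\frac{(n-2)(n-\frac12)}{(n+1)(n-3)}\ge\bigg(\frac{(n-2)^3(n+2)}{n(n-1)(n+1)(n-3)}\bigg)^{\frac n2}.$$
For $n=5,6,7$ the left-hand side exceeds $0.57$ and the right-hand side is less than $0.56$.

Let $n\ge8$. The second fraction on the left is at least $0.97$, so the left-hand side exceeds $0.61$. Also
$$(n-1)^2(n+1)(n-3)-(n-2)^3(n+2)=2n^2-12n+13>0.$$
So the right-hand side is at most $(1-1/n)^{n/2}<e^{-1/2}<0.61$. ∎

We now split the energy. For $t>1$ define
$$\chi=e^{-\nu(t-1)}=r^{\nu},\qquad\rho=1-\chi^2,\qquad m=t^{-\gamma}-\chi^2 .$$
Since $\gamma+1\le2\nu$, we have $\chi^2\le t^{-\gamma-1}$. Since $2\nu\theta=\gamma$, this says that $(\theta\rho)'\le(1-t^{-\gamma})'$. Therefore
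$$\theta\rho\le1-t^{-\gamma},\qquad0\le m\le t^{-\gamma},\qquad m\le(1-\theta)\rho.\tag{13}$$
For $U$ as in Theorem 2(iii), the left-hand side of (3) is $|\mathrm S^{n-1}|\sum_{k,j} Q_k[f_{kj}]$, where
$$Q_k[f]=P_k[f]+\int\Big(\frac\lambda{t^2}-\frac{b^2}4-\frac b4\chi^2\Big)f^2dt .$$

**Lemma 8.** *Let $0<\ell\le\ell_n$, $\lambda=a(\ell^2-\frac14)$ and $\kappa_\ell=aN_p\ell^\gamma$. For $k\ge0$ and $f\in C_c^\infty(1,\infty)$,*
$$Q_k[f]\ge P_k[\chi f]+\kappa_\ell A_k\|mf^2\|_{p/2}.$$

*Proof.* Integration by parts gives
$$\int(\chi f)'^2=\int\chi^2(f'^2-\nu^2f^2),\qquad\int(\chi f)''^2=\int\chi^2(f''^2-2\nu^2f'^2+\nu^4f^2).$$
From these we obtain the identity
$$Q_k[f]=P_k[\chi f]+\int\rho f''^2dt+\mathcal R[f]+2\mu_k\,\mathcal N_k[f],\tag{14}$$
where
$$\mathcal R[f]=\int\Big((a-2\chi^2)f'^2+\Big(\frac\lambda{t^2}+\big(4\nu^2-1-\tfrac b4\big)\chi^2\Big)f^2\Big)dt,$$
$$\mathcal N_k[f]=\int\Big(\rho f'^2+\Big(\frac{\mu_k+b}2\rho+\nu^2\chi^2\Big)f^2\Big)dt.$$

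To estimate $\mathcal R$, let $\alpha=a-2\chi^2\in[2\nu^2,a]$ and $z_\pm=a(\frac12\pm\ell)/t$. By Lemma 4, $|z_\pm|\le a\nu$. Hence
$$z_\pm'+\frac{z_\pm^2}\alpha=\frac\lambda{t^2}+\frac{2\chi^2z_\pm^2}{a\alpha}\le\frac\lambda{t^2}+a\chi^2 .$$
We have $a\le4\nu^2-1-b/4$ because $3\nu^2\ge5$. So Lemma 1 and (13) give
$$\mathcal R[f]\ge\kappa_\ell\|t^{-\gamma}f^2\|_{p/2}\ge\kappa_\ell\|mf^2\|_{p/2}.\tag{15}$$

To estimate $\mathcal N_k$, put $y=\sqrt\rho\,f$. Since $(\sqrt\rho)''/\sqrt\rho=-2\nu^2\chi^2/\rho-\nu^2\chi^4/\rho^2$, we find
$$\mathcal N_k[f]=\int_1^\infty\Big(y'^2-\frac{\nu^2y^2}{4\sinh^2(\nu(t-1))}+\frac{\mu_k+b}2y^2\Big)dt .$$
We now use, in turn, $\sinh s\ge s$, Lemmas 6 and 7, (13), and $\kappa_\ell\le\kappa_*$:
$$2\mu_k\,\mathcal N_k[f]\ge(1-\theta)\kappa_*(A_k-1)\|\rho f^2\|_{p/2}\ge\kappa_\ell(A_k-1)\|mf^2\|_{p/2}.\tag{16}$$
The lemma follows from (14), (15) and (16). ∎

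***Proof of Theorem 2.*** We first prove the inequality in (iii), which implies the one in (i). By density we may assume that $u$ vanishes near the origin. By monotonicity in $\lambda$ we may assume that $\lambda=a(\ell^2-\frac14)$ with $0<\ell\le\ell_n$. Then $S(\lambda)=\kappa_\ell|\mathrm S^{n-1}|^{4/n}$.

Applying (11) for each $t$, and then the triangle inequality in $L^{p/2}(dt)$, we get
$$\|mv^2\|_{p/2}\le\sum_{k,j}A_k\|mf_{kj}^2\|_{p/2}.$$
We sum Lemma 8 over all modes and apply (10) to $\chi v$. Since $\chi^2+m=t^{-\gamma}$,
$$\sum_{k,j}Q_k[f_{kj}]\ge\kappa_*\|\chi^2v^2\|_{p/2}+\kappa_\ell\|mv^2\|_{p/2}\ge\kappa_\ell\|t^{-\gamma}v^2\|_{p/2}.$$
This is the required inequality.

*Sharpness.* Suppose that (3) holds with $U=\lambda X^2$, where $\lambda=a(\ell^2-\frac14)$ and $\ell>0$ is arbitrary. Concentrating $u$ at a point $x_0\in\Omega\setminus\{0\}$ gives $S\,X(x_0)^\gamma\le S_{2,n}$. Letting $|x_0|\to1$, we obtain $S\le S_{2,n}$.

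Next take $v=f(t/L)$ with $f\in C_c^\infty(0,\infty)$, multiply (3) by $L$, and let $L\to\infty$. The term with $f''$ disappears, and we obtain
$$\int\Big(af'^2+\frac\lambda{t^2}f^2\Big)dt\ge S\,|\mathrm S^{n-1}|^{-4/n}\|t^{-\gamma}f^2\|_{p/2}.$$
Since (6) is sharp, $S\le aN_p\ell^\gamma|\mathrm S^{n-1}|^{4/n}=S_{2,n}(\ell/\ell_n)^\gamma$. This proves (i).

If $U=o(X^2)$ at the origin, the same test functions give $S\le S_{2,n}(2\ell_n)^{-\gamma}$. This is less than $S_{2,n}$ because $\lambda_n>0$, which proves (ii).

*The comparison in (iii).* We have $e_n\le b/4$, and (13) gives $\rho\le(\gamma/\theta)\log t=(n-2)\log t$. Hence, by Lemma 4,
$$\frac{\lambda_n}{t^2}-\frac b4\chi^2\le\frac1{t^2}\Big(\frac{b^2}4+e_n\rho\Big)\le\frac{b^2}{4t^2}\Big(1+\frac{2\log t}{n-1}\Big)\le\frac{b^2}4\,t^{-\frac{2(n-2)}{n-1}}.$$
This completes the proof. ∎
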